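\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{Optimal Quantum Codes on Fuzzy Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ox}{\otimes}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\scal}[2]{\langle#1\mathbin|#2\rangle}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

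\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corl}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest dimension of a quantum code of given distance in any
irreducible representation of a compact semisimple Lie group, up to factors
depending only on the group. For the fuzzy sphere we find that
permutation-invariant codes on $N$ qubits have distance less than $\sqrt{2N}$,
and that anticoherent states of order proportional to $\sqrt N$ exist.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC class} [2020]: Primary 81P73; secondary 81R30,
81R60, 22E46.}
\footnotetext{\textit{Keywords}: fuzzy sphere, coherent states,
permutation-invariant codes, anticoherent states.}}

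\section{Introduction}

Quantum information is often stored in a system with a continuous symmetry,
whose Lie algebra also generates the dominant noise. The severity of an error
is then its degree as a polynomial in the generators. One wants to know how
large a subspace can be protected against all errors of degree less than~$d$.
This packing problem goes back to \cite{KLV00,KW12} and is studied
in~\cite{Bum12,Oka23}.

Consider first a single spin $N/2$, whose observables form the fuzzy sphere.
Its Hilbert space is the symmetric subspace of $N$ qubits, and the errors of
degree $t$ are the compressions of operators on $t$ qubits. The protected
subspaces are the \emph{permutation-invariant codes} \cite{PR04,Ouy14}. All
known families need at least a multiple of $d^2$ qubits to reach distance~$d$,
and numerical searches suggest that this cannot be avoided~\cite{Bond26}. As
far as we know, the proved general bounds still allow $d$ to grow linearly
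with~$N$. The counting argument behind the Hamming bound is of no help, because
different errors may act on a code in the same way.

There is also a question in the opposite direction. A spin state is
\emph{anticoherent} of order $t$ if errors of degree at most $t$ cannot tell it
from the maximally mixed state~\cite{Zim06}. Such states are quantum analogues
of spherical designs, and a count of parameters suggests that $t$ can be as
large as a multiple of~$\sqrt N$. Here it is the construction that is missing.

We answer both questions, and we do so for every compact semisimple Lie
group~$G$. Let $K(\la,d)$ be the largest dimension of a code of distance $d$ in
the irreducible representation $V_\la$. We prove that, for all $\la$ and $d$,
$$
c\,\Theta_d(\la) \leq K(\la,d) \leq C\,\Theta_d(\la), \qquad
\Theta_d(\la) := \prod_{\al>0}
\Bigl( 1 + \frac{\pair{\la}{\al^\vee}}{d^2} \Bigr),
$$
where $c,C>0$ depend only on~$G$. Thus an optimal code is about as large as a
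representation of highest weight $\la/d^2$. When the nonzero Dynkin labels of
$\la$ are large compared with $d^2$, the same size is reached by codes made
entirely of anticoherent states. For a permutation-invariant code of dimension
$K\geq2$ and distance $d\geq2$ on $N$ copies of $\bC^q$, we obtain the explicit
inequality
$$
d(d+q-1) < \frac{K}{K-1}\,(q-1)N .
$$

The method comes from the study of the fuzzy sphere as a metric space by
D'Andrea, Lizzi and V\'arilly~\cite{DLV13}. They regard coherent states as
points and measure variation by commutators with an equivariant Dirac operator.
To compare different spins, they use compression maps that preserve
coherent-state expectation values and do not increase commutators. We apply
these maps to a coherent state at a level of order~$d^2$. Its image at level
$\la$ is a cap of radius about $1/d$, which holds about $\Theta_d(\la)$ states.
The cap varies so slowly that it is almost an error of degree less than~$d$,
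and this forces every code to be no larger than the cap. Conversely,
superposing states from many small caps gives an approximate code, which a
fixed point argument makes exact.

\vspace{6pt}

Sect.~\ref{sec:prelim} fixes the notation for coherent states and compression
maps. In Sect.~\ref{sec:codes} we define the codes and review earlier work.
Sect.~\ref{sec:size} gives the upper bounds, then the constructions, and ends
with the main result, Prop.~\ref{pr:main}.

\section{Preliminaries on fuzzy flag manifolds}
\label{sec:prelim}

Standard facts on coherent states can be found in \cite{Per86,Rie04}. Let $G$
be compact, connected, simply connected and semisimple. Unless they are called
absolute, the positive constants $c,C$ depend only on $G$; they may change from
line to line. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_2$.

Fix an invariant inner product on the Lie algebra $\mathfrak g$; for $SU(q)$ we
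give the roots squared length~$2$. Let $\om_j$ be the fundamental weights and
$\rho$ their sum. A dominant weight $\la=\sum\la_j\om_j$ has \emph{labels}
$\la_j$, and $n_\la$ is the number of positive roots not orthogonal to it. We
write $\ka\preceq\la$ if $\ka$ and $\la-\ka$ are dominant. The dimension
$D_\la$ of $V_\la$ satisfies
\begin{equation}
\label{eq:weyl}
D_\la = \prod_{\al>0}\frac{\pair{\la+\rho}{\al^\vee}}{\pair{\rho}{\al^\vee}},
\qquad D_\ka\leq D_\la \ \text{ if } \ka\preceq\la,
\qquad D_{2\la}\leq 2^{n_\la}D_\la .
\end{equation}
An orthonormal basis $X_p$ of $i\mathfrak g$ acts on $V_\la$ by hermitian
operators, and $\sum_pX_p^2$ is the scalar
$\Cas_\la:=|\la|^2+2\pair{\la}{\rho}$. For a unit highest weight vector
$v_\la$, the squares of the expectation values of the $X_p$ add up to
$|\la|^2$. Hence
\begin{equation}
\label{eq:variance}
\sum_p \bigl\| \bigl(X_p-\scal{v_\la}{X_pv_\la}\bigr)v_\la \bigr\|^2
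= 2\pair{\la}{\rho}.
\end{equation}

The \emph{coherent vectors} are $\ket g_\la:=gv_\la$, and the \emph{symbol} of
$a\in\End V_\la$ is the function $\sg(a)(g):=\bra g a\ket g_\la$. The map $\sg$
is equivariant and injective. For the Haar probability measure,
\begin{equation}
\label{eq:schur}
D_\la\int\ket g\bra g\,dg = 1, \qquad \Tr a = D_\la\int\sg(a)\,dg .
\end{equation}
Symbols descend to the flag manifold $M_\la$, the orbit of the line
$\bC v_\la$, which has real dimension $2n_\la$. We give it the normal metric.
Its positive Laplacian $\Delta_M$ is then the Casimir operator, so that
$\Delta_M\sg(a)=\sg(\Delta a)$, where
$$
\Delta a := \sum_p[X_p,[X_p,a]] = 2\Cas_\la a-2\sum_pX_paX_p, \qquad
\Tr(a^*\Delta a)=\sum_p\|[X_p,a]\|_2^2 .
$$
For $SU(2)$, the last sum is a constant multiple of $\|[\mathcal D,a]\|_2^2$,
where $\mathcal D$ is the irreducible Dirac operator of~\cite{DLV13}.

For $\ka\preceq\la$, let $\iota\colon V_\la\to V_\ka\ox V_{\la-\ka}$ be the
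equivariant isometry with $\iota v_\la=v_\ka\ox v_{\la-\ka}$. Then
\begin{equation}
\label{eq:cartan}
\iota\,gv_\la = gv_\ka\ox gv_{\la-\ka}
\end{equation}
for every $g$ in the complexified group. In particular, overlaps of coherent
vectors are multiplicative in the highest weight. The \emph{compression map}
$$
\eta\colon\End V_\ka\to\End V_\la, \qquad \eta(b):=\iota^*(b\ox1)\iota,
$$
generalizes the map $\eta_N^+$ of \cite[Sect.~4.5]{DLV13}; it also appears
in~\cite{LS91} for $SU(2)$. It is unital, positive and equivariant. By
\eqref{eq:cartan} and \eqref{eq:schur},
\begin{equation}
\label{eq:eta}
\sg(\eta(b))=\sg(b), \qquad \Tr\eta(b)=\frac{D_\la}{D_\ka}\Tr b .
\end{equation}

\section{Codes on fuzzy flag manifolds}
\label{sec:codes}

\subsection{Errors and their frequencies}

Let $\sE_t\subset\End V_\la$ be the span of $1$ and of all products of at most
$t$ generators~$X_p$. It is invariant under $G$ and under taking adjoints.

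\begin{defn}
Let $d\geq1$ be an integer. A nonzero subspace of $V_\la$, with orthogonal
projection $P$, is a \emph{code of distance $d$} if
$$
PaP\in\bC P \quad\text{for all } a\in\sE_{d-1}.
$$
It is \emph{pure} if $PaP=D_\la^{-1}(\Tr a)P$ for all such~$a$. The largest
dimension of a code of distance $d$ is denoted by $K(\la,d)$.
\end{defn}

These are the Knill--Laflamme conditions~\cite{KL97}. Distance $d$ means ``at
least~$d$'', and every line is a code, so $K(\la,d)\geq1$. Let $\Lambda_d$ be
the least eigenvalue of $\Delta$ on the orthogonal complement
$\sE_{d-1}^\perp$, or $+\infty$ if that space is zero.

\begin{lemma}
\label{lm:freq}
For all $\la$ and $d$, we have $\Lambda_d\geq cd^2$, and $\Delta\leq Cd^2$
on~$\sE_{d-1}$.
\end{lemma}

\begin{proof}
Every weight of $\sE_{d-1}$ is a sum of fewer than $d$ roots, which gives the
second claim. For the first we use two results of Kostant~\cite{Kos63}. The
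enveloping algebra is spanned by products of central elements with symmetrized
harmonic polynomials; and $V_\beta$ occurs among the harmonic polynomials only
in degrees at most the height of~$\beta$. The enveloping algebra maps onto
$\End V_\la$ and its centre acts by scalars. So if $\beta$ has height less
than~$d$, the whole $\beta$-isotypic component of $\End V_\la$ lies in
$\sE_{d-1}$. Thus any constituent $V_\beta$ of $\sE_{d-1}^\perp$ has height at
least $d$, and $\Cas_\beta\geq|\beta|^2\geq cd^2$.
\end{proof}

\subsection{Permutation-invariant codes}
\label{ssc:PI}

Let $G=SU(q)$ and $\la=N\om_1$, so that $V_\la=\Sym^N\bC^q$ and
$n:=n_\la=q-1$. If $\theta$ is the highest root, then
$\End V_\la=\bigoplus_{\ell=0}^NV_{\ell\theta}$. The $\ell$th summand is
generated by the $\ell$th power of the root vector of~$\theta$. Comparing
weights, we see that $\sE_t$ is the sum of the summands with $\ell\leq t$.
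Therefore
\begin{equation}
\label{eq:PI-data}
\Lambda_d=2d(d+n) \ \text{ for } d\leq N, \qquad
\pair{N\om_1}{\rho}=\tfrac12nN .
\end{equation}

For $t\leq N$, the compressions of operators on $t$ tensor factors form the
space $\eta(\End\Sym^t\bC^q)$. This equals $\sE_t$, because $\eta$ is injective
and equivariant. So our codes are exactly the permutation-invariant codes of
distance $d$ on $N$ qudits. If $V_\la$ is viewed as the space of $N$ photons in
$q$ modes, they are also the constant-excitation codes that correct $d-1$
photon losses \cite{CLY97,AAB25}.

The following lower bound comes from the method of \cite{KLV00,AAB25}. We
include it because its constant is independent of~$q$.

\begin{lemma}
\label{lm:tverberg}
If $d\geq n=q-1$, then $K(N\om_1,d)\geq\bigl(nN/(12e^2d^2)\bigr)^n$.
\end{lemma}

\begin{proof}
There are at least $(N/n)^n$ occupation vectors $\mathbf k$. At most
$2^n\binom{2d+n}{n}\leq(6ed/n)^n$ of them lie within $\ell^1$-distance $2d$ of
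a given one. So there is a set of at least $(N/6ed)^n$ of them with mutual
distances greater than~$2d$.

On the span of the corresponding basis vectors, each $a\in\sE_{d-1}$
compresses to a diagonal matrix. Its entries are polynomials in $\mathbf k$ of
degree less than $d$, and these form a space of dimension
$E\leq\binom{d-1+n}{n}\leq(2ed/n)^n$. By Tverberg's theorem~\cite{Tve66}, any
$(K-1)E+1$ points of $\bR^{E-1}$ can be split into $K$ parts whose convex hulls
meet. We thus get at least $(N/6ed)^n/E$ probability distributions on our set,
with disjoint supports and equal moments of degree less than~$d$. Their square
roots span a code.
\end{proof}

\subsection{Comparison with the literature}

Pollatsek and Ruskai~\cite{PR04} found permutation-invariant codes of distance
$3$ on seven qubits. Ouyang~\cite{Ouy14} reached arbitrary distance with
$N=d^2$, and somewhat shorter codes are given in~\cite{AAB24}. On numerical
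evidence, Bond \emph{et al.}~\cite{Bond26} conjecture that
$N\geq(3d^2+1)/4$ for qubit codes. Corollary~\ref{cr:PI} proves the quadratic
growth, with the coefficient $\frac12$ in place of~$\frac34$. We do not prove
the conjectured coefficient.

For a general representation, the construction of~\cite{KLV00} gives codes of
dimension about $D_\la/(\dim\sE_{d-1})^2$. A pure code of dimension $K$
satisfies the Hamming bound
\begin{equation}
\label{eq:hamming}
K\dim\sE_t\leq D_\la \quad\text{if } 2t<d,
\end{equation}
since $a\ox\xi\mapsto a\xi$ is then isometric on $\sE_t\ox PV_\la$, for the
normalized trace on $\sE_t$. For arbitrary codes there are linear programming
bounds \cite{Bum12,Oka23,KT26}, modelled on those for qubit codes
\cite{SL97,Rai99}. Prop.~\ref{pr:distance} belongs to that tradition, but
needs no program to be solved. We know of no earlier upper bound of the correct
order for arbitrary codes and growing $d$, even for $SU(2)$.

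For $SU(2)$, a pure code of distance $t+1$ is an anticoherent subspace of
order~$t$ \cite{PP17}. The analogy with designs was proposed in~\cite{CPK10},
and anticoherent states of arbitrarily high order were constructed
in~\cite{BDGM15}. Spherical designs of optimal size were obtained by
Bondarenko, Radchenko and Viazovska~\cite{BRV13}. We borrow from them the plan
of correcting a well-distributed approximate solution by a topological
argument. Here the unknowns are matrix weights instead of points.

\section{Size and distance of optimal codes}
\label{sec:size}

\subsection{A bound on the distance}

We start with an explicit inequality. It rests on the action of
$\sum_pX_p\ox X_p$, the nonconstant part of the Dirac element of~\cite{DLV13},
on pairs of equal coherent vectors.

\begin{prop}
\label{pr:distance}
A code of distance $d$ and dimension $K\geq2$ in $V_\la$ satisfies
$$
\Lambda_d\leq\frac{4K}{K-1}\,\pair{\la}{\rho}.
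$$
The inequality is strict unless the code is the whole of $V_\la$.
\end{prop}

\begin{proof}
On $V_\la\ox V_\la$, let $\Sigma$ be the flip and let
$\Pi:=\int\ket g\bra g\ox\ket g\bra g\,dg$, a multiple of the projection onto
$V_{2\la}$. Then $\Sigma\Pi=\Pi$, and $\Pi$ commutes with each
$X_p\ox1+1\ox X_p$. On the range of $\Pi$, the operator $\sum_pX_p\ox X_p$ is
the scalar $\frac12\Cas_{2\la}-\Cas_\la=|\la|^2$. Hence
$$
(1+\Sigma)\sum_p(1\ox X_p)\Pi(1\ox X_p)
=\Pi\sum_p(X_p\ox1+1\ox X_p)(1\ox X_p)=(|\la|^2+\Cas_\la)\,\Pi .
$$
For $Z:=(\mathrm{id}\ox\Delta)\Pi$, this gives
\begin{equation}
\label{eq:key}
(1+\Sigma)Z=2(\Cas_\la-|\la|^2)\,\Pi=4\pair{\la}{\rho}\,\Pi .
\end{equation}
For hermitian $b$, put
$\mathsf e(b):=\Tr\bigl((b\ox b)Z\bigr)=\int\sg(b)\,\Delta_M\sg(b)\geq0$.

Let $P$ be the projection onto the code. Choose a hermitian orthonormal basis
$b_0,b_1,\dots$ of $P(\End V_\la)P$, with $b_0=P/\sqrt K$. Then
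$\sum_jb_j\ox b_j=(P\ox P)\Sigma$. Taking expectation values in
$\ket g\ox\ket g$ gives $\sum_j\sg(b_j)^2=\sg(P)^2$, so
$$
\sum_{j\geq1}\sg(b_j)^2=(1-1/K)\,\sg(P)^2 .
$$
For $j\geq1$, the operator $b_j$ is traceless, so the code conditions put it in
$\sE_{d-1}^\perp$. Therefore $\mathsf e(b_j)\geq\Lambda_d\int\sg(b_j)^2$. Now
multiply \eqref{eq:key} by $P\ox P$ and take the trace:
$$
4\pair{\la}{\rho}\int\sg(P)^2=\mathsf e(P)+\sum_{j\geq0}\mathsf e(b_j)
\geq\mathsf e(P)+\Lambda_d\,(1-1/K)\int\sg(P)^2 .
$$
Finally, $\mathsf e(P)>0$ unless $\sg(P)$ is constant, that is, unless $P=1$.
\end{proof}

\begin{corl}
\label{cr:PI}
A permutation-invariant code of dimension $K\geq2$ and distance $d\geq2$ on $N$
copies of $\bC^q$ satisfies
$$
d(d+q-1)<\frac{K}{K-1}\,(q-1)N .
$$
For qubits, in particular, $N\geq\frac12d(d+1)+1$.
\end{corl}

\begin{proof}
The whole space is not a code of distance~$2$. Also $d\leq N$, since
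$\sE_N=\End V_\la$. Now substitute \eqref{eq:PI-data} in
Prop.~\ref{pr:distance}.
\end{proof}

For $d=2$ and $d=3$, the qubit bound reads $N\geq4$ and $N\geq7$; both values
are attained \cite{Ouy14,PR04}. For general $q$ we get $d^2<2(q-1)N$. So a
distance proportional to $N$ requires a number of modes proportional to~$N$.

\subsection{An auxiliary operator}

The next lemma replaces the counting argument behind \eqref{eq:hamming}. It
applies to all codes.

\begin{lemma}
\label{lm:rank}
Let $2t<d$. Suppose that $0\neq A\in\sE_t$, and that
$\|A-B\|_2^2\leq\eps\|A\|_2^2$ for some $\eps<1$ and some operator $B$ of
rank~$r$. Then $K(\la,d)\leq r/(1-\eps)$.
\end{lemma}

\begin{proof}
Let $P$ project onto a code of dimension $K$, and write $Y^g:=gYg^{-1}$. Since
$(A^g)^*A^g\in\sE_{d-1}$, we have $P(A^g)^*A^gP=f(g)P$ for a scalar
$f(g)\geq0$. The kernel of $B^g$ meets the code in a subspace of dimension at
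least $K-r$. Hence
$$
\|(A-B)^gP\|_2^2\geq(K-r)f(g), \qquad \|A^gP\|_2^2=Kf(g).
$$
By Schur's lemma, $\int\|Y^gP\|_2^2\,dg=K\|Y\|_2^2/D_\la$ for every~$Y$.
Integration thus gives $K\|A-B\|_2^2\geq(K-r)\|A\|_2^2$, so $K-r\leq\eps K$.
\end{proof}

We need an operator of small rank that varies slowly. Suppose that
$2\ka\preceq\la$, and let $\eta$ be the compression map from level $2\ka$ to
level~$\la$. Define the \emph{caps}
\begin{equation}
\label{eq:cap}
S_g:=\eta\bigl(\ket g\bra g_{2\ka}\bigr)^{1/2}, \qquad
\vartheta:=D_\la/D_{2\ka}.
\end{equation}
Then $S_g=gSg^{-1}$, where $S$ is the cap at the identity.

\begin{lemma}
\label{lm:cap}
We have $0\leq S\leq1$, and
$$
\Tr S^2=\vartheta, \qquad
\Tr S\leq\frac{D_\la}{D_\ka}\leq2^{n_\ka}\vartheta, \qquad
\Tr(S\,\Delta S)\leq8\pair{\ka}{\rho}\,\vartheta .
$$
\end{lemma}

\begin{proof}
Since $\eta$ is unital and positive, $0\leq S\leq1$. The value of $\Tr S^2$
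comes from~\eqref{eq:eta}. By \eqref{eq:eta} and \eqref{eq:cartan},
$$
\sg(S)(g)\leq\sg(S^2)(g)^{1/2}=|\scal{v_{2\ka}}{gv_{2\ka}}|
=|\scal{v_\ka}{gv_\ka}|^2 .
$$
Integrating, and using \eqref{eq:schur} and \eqref{eq:weyl}, we get the bounds
on $\Tr S$.

For $u\in V_{2\ka}$, put
$A_u:=(\bra u\ox1)\iota\colon V_\la\to V_{\la-2\ka}$. This is antilinear in
$u$, and $A_u^*A_u=\eta(\ket u\bra u)$, so $\|A_u\|_2^2=\vartheta\|u\|^2$. Let
$v=v_{2\ka}$, let $X$ be one of the $X_p$, and put $X':=X-\scal{v}{Xv}$. For
$u=e^{isX'}v$, equivariance gives $|A_u|=e^{isX}Se^{-isX}$. The
Araki--Yamagami inequality $\bigl\||A|-|B|\bigr\|_2\leq\sqrt2\,\|A-B\|_2$
\cite{AY81} then yields
$$
\|e^{isX}Se^{-isX}-S\|_2^2\leq2\vartheta\,\|e^{isX'}v-v\|^2 .
$$
Dividing by $s^2$ and letting $s\to0$, we find
$\|[X,S]\|_2^2\leq2\vartheta\|X'v\|^2$. Sum over $p$ and use
\eqref{eq:variance} at level~$2\ka$.
\end{proof}

\subsection{Upper bounds on the dimension}

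\begin{prop}
\label{pr:upper}
If $2\ka\preceq\la$ and
$128\pair{\ka}{\rho}\leq\Lambda_{\lceil d/2\rceil}$, then
$$
K(\la,d)\leq22\cdot2^{n_\ka}\,D_\la/D_\ka .
$$
\end{prop}

\begin{proof}
Let $t=\lceil d/2\rceil-1$, and let $A$ be the orthogonal projection of $S$
onto~$\sE_t$. By Lemma~\ref{lm:cap},
$$
\|S-A\|_2^2\leq\Tr(S\,\Delta S)/\Lambda_{t+1}\leq\vartheta/16,
\quad\text{so}\quad \|A\|_2^2\geq15\vartheta/16 .
$$
Let $B$ be obtained from $S$ by setting to zero all eigenvalues below
$\delta:=2^{-n_\ka}/16$. Then
$$
\|S-B\|_2^2\leq\delta\Tr S\leq\vartheta/16, \qquad
\rank B\leq\delta^{-1}\Tr S\leq16\cdot2^{n_\ka}D_\la/D_\ka .
$$
Thus $\|A-B\|_2^2\leq\vartheta/4\leq\frac4{15}\|A\|_2^2$, and
Lemma~\ref{lm:rank} applies.
\end{proof}

For permutation-invariant codes, the result is uniform in the alphabet.

\begin{corl}
\label{cr:alphabet}
Let $G=SU(q)$ and $n=q-1$. There are absolute constants $c,C>0$ such that
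$$
c\Bigl(1+\frac{nN}{d^2}\Bigr)\leq K(N\om_1,d)^{1/n}
\leq C\Bigl(1+\frac{nN}{d^2}\Bigr),
$$
where the upper bound holds for all $d$ and the lower bound for $d\geq n$.
\end{corl}

\begin{proof}
The lower bound follows from Lemma~\ref{lm:tverberg} and $K\geq1$. For the
upper bound we may assume that $K(N\om_1,d)\geq2$, so that $d^2\leq2nN$ by
Prop.~\ref{pr:distance}. Take $\ka=m\om_1$ with
$m=\lfloor d^2/(128n)\rfloor\leq N/2$. By \eqref{eq:PI-data},
$\Lambda_{\lceil d/2\rceil}\geq d^2/2\geq128\pair{\ka}{\rho}$. So
Prop.~\ref{pr:upper} gives
$$
K(N\om_1,d)\leq22\prod_{j=1}^n\frac{2(N+j)}{m+j}
\leq22\Bigl(\frac{256\,n(N+1)}{d^2}\Bigr)^{n}. \qedhere
$$
\end{proof}

\subsection{From approximate to exact codes}

Both constructions below end with the same lemma. Let $M$ be a compact metric
space with a finite Borel measure. Partition it into finitely many Borel cells
$\Omega_i$ of measure $|\Omega_i|>0$, and mark points $x_i\in\Omega_i$. Let
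$k(x,y)$ be a real function on $M\times M$, and let $Q_{ij}(y)=Q_{ji}(y)^*$ be
functions on $M$ with values in $M_K(\bC)$. All are assumed bounded and
measurable.

\begin{lemma}
\label{lm:fixed}
Let $\eps L\leq\frac16$. Suppose that, for each $y$, there are numbers
$\mu_i>0$ with $\sum_i|\Omega_i|\,\mu_i\leq L$ such that:
\begin{enumerate}
\item[\textup{(a)}] $|k(x,y)-k(x_i,y)|\leq\eps\mu_i$ for all $x\in\Omega_i$;
\item[\textup{(b)}] the matrix with blocks
$(\mu_i\mu_j)^{-1/2}\bigl(Q_{ij}(y)-\delta_{ij}k(x_i,y)1\bigr)$ has norm at
most~$\eps$.
\end{enumerate}
Then there are matrices $Y_i\in M_K(\bC)$ such that
\begin{equation}
\label{eq:exact}
\sum_{i,j}Y_i^*\Bigl(\int Q_{ij}(y)h(y)\,dy\Bigr)Y_j=\Bigl(\int h\Bigr)1
\end{equation}
for every bounded measurable $h$ satisfying $h(x)=\int k(x,y)h(y)\,dy$ on~$M$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of hermitian $B\in L^\infty(M,M_K(\bC))$ with
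$\|B-1\|_\infty\leq\frac12$. It is convex, and it is compact and metrizable in
the weak$^*$ topology. For $B\in\mathcal B$, put
$Y_i:=(\int_{\Omega_i}B)^{1/2}$ and
$$
\Phi(B)(y):=1+\int k(x,y)B(x)\,dx-\sum_{i,j}Y_iQ_{ij}(y)Y_j .
$$
By (a), the integral differs from $\sum_ik(x_i,y)Y_i^2$ by at most
$\frac32\eps L$ in norm. By (b), the double sum differs from the same matrix by
at most $\eps\|\sum_i\mu_iY_i^2\|\leq\frac32\eps L$. So $\Phi$ maps
$\mathcal B$ into itself.

If a sequence converges weak$^*$ in $\mathcal B$, its image under $\Phi$
converges pointwise and boundedly. Thus $\Phi$ is weak$^*$ continuous, and it
has a fixed point $B$ by the Schauder--Tychonoff theorem. Multiply
$B=\Phi(B)$ by $h(y)$ and integrate. The term $\int hB$ appears on both sides,
and what remains is~\eqref{eq:exact}.
\end{proof}

We also use an elementary packing estimate. Consider an $R$-separated set in a
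space where a ball of radius $\ell R$ contains at most $C\ell^C$ points of the
set, for all $\ell\geq1$. For fixed $\gamma>0$,
\begin{equation}
\label{eq:packing}
\sup_z\sum_{w\neq z}e^{-\gamma\dist(z,w)^2}
\leq C\sum_{\ell\geq1}(\ell+1)^Ce^{-\gamma R^2\ell^2}=:\eps(R),
\end{equation}
and $\eps(R)\to0$ as $R\to\infty$.

\subsection{Pure codes}

We need the localization of smooth spectral cutoffs; see \cite[Sect.~4]{GM09}.
Let $M$ be a closed Riemannian manifold of dimension $2n$, and fix a real
$\varphi\in C_c^\infty(\bR)$ equal to $1$ on $[0,1]$. For $t\geq1$, the kernel
$k$ of $\varphi(\Delta_M/t^2)$ satisfies
\begin{equation}
\label{eq:kernel-M}
|k(x,y)|+t^{-1}|\nabla_xk(x,y)|\leq C\mu(x,y), \qquad
\mu(x,y):=\frac{t^{2n}}{(1+t\dist(x,y))^{2n+1}},
\end{equation}
where $C$ depends only on $M$ and~$\varphi$. Note that $\int\mu(x,y)\,dx\leq C$
and
\begin{equation}
\label{eq:slow}
\mu(x,y)\leq\mu(x',y)\,(1+t\dist(x,x'))^{2n+1}.
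\end{equation}

\begin{prop}
\label{pr:pure}
There is a constant $C_0$ with the following property. If every nonzero label
of $\la$ is at least $C_0d^2$, then $V_\la$ contains a pure code of distance
$d$ and dimension at least $c\,\Theta_d(\la)$.
\end{prop}

\begin{proof}
We may assume that $\la\neq0$. Let $\om$ be the sum of those $\om_j$ with
$\la_j\neq0$. Put $M=M_\la=M_\om$, with its invariant probability measure, and
$n=n_\la$. Only finitely many such manifolds occur. The map
$x\mapsto\ket x\bra x_\om$ is an embedding of $M$, so there is $\gamma>0$ with
\begin{equation}
\label{eq:overlap-M}
|\scal{x}{x'}_\om|^2\leq1-\gamma\dist(x,x')^2\leq e^{-\gamma\dist(x,x')^2}.
\end{equation}

The Toeplitz map $T(h):=D_\la\int h(x)\ket x\bra x_\la\,dx$ is a multiple of
the adjoint of $\sg$. Hence it is equivariant and onto, and
$\Tr T(h)=D_\la\int h$. By Lemma~\ref{lm:freq}, there is $t=Cd\geq1$ such that
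every element of $\sE_{d-1}$ has the form $T(h)$, with $h$ a sum of
eigenfunctions of $\Delta_M$ of eigenvalues at most~$t^2$. The kernel $k$ of
\eqref{eq:kernel-M} reproduces such functions. It is enough to find
$W\colon\bC^K\to V_\la$ with
\begin{equation}
\label{eq:goal}
W^*T(h)W=\Bigl(\int h\Bigr)1 \quad\text{for all these } h.
\end{equation}
Indeed, the case $h=1$ shows that $W$ is an isometry, and its range is then a
pure code.

\emph{Step 1: subspaces of the caps.} Let $\ka=m\om$, where $m\geq1$ will be
chosen later, and assume that $4\ka\preceq\la$. The caps \eqref{eq:cap} are
then labelled by points of~$M$. By Lemma~\ref{lm:cap}, the eigenvalues of $S_x$
below $2^{-n-1}$ contribute at most $\vartheta/2$ to $\Tr S_x^2=\vartheta$. So
there are at least $K:=\lceil\vartheta/2\rceil$ other eigenvalues. Choose an
isometry $J_x\colon\bC^K\to V_\la$ into the span of their eigenvectors.

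Let $A_x:=(\bra x_{2\ka}\ox1)\iota$, so that $A_x^*A_x=S_x^2$. Then
$J_x=A_x^*B_x$, where $B_x:=A_xS_x^{-2}J_x$ has norm at most $2^{n+1}$; the
inverse is taken on the span just mentioned. By \eqref{eq:cartan} and
\eqref{eq:overlap-M},
$$
|\scal{u}{J_x\xi}_\la|\leq e^{-\gamma m\dist(u,x)^2}\,
|\scal{u}{B_x\xi}_{\la-2\ka}| \qquad (u\in M,\ \xi\in\bC^K).
$$
Since $\la\preceq2(\la-2\ka)$, we have $D_\la\leq2^nD_{\la-2\ka}$. The
Cauchy--Schwarz inequality and \eqref{eq:schur} at level $\la-2\ka$ now give,
for any bounded~$f$,
\begin{equation}
\label{eq:toeplitz}
\|J_x^*T(f)J_{x'}\|\leq C\sup_{u\in M}|f(u)|\,
e^{-\gamma m(\dist(u,x)^2+\dist(u,x')^2)} .
\end{equation}

\emph{Step 2: gluing.} Let $R\geq1$ and $r:=R/\sqrt m$, and assume that
$tr\leq1$. Take a maximal $r$-separated set $\{x_i\}\subset M$, with Voronoi
cells $\Omega_i$. Put
$$
Q_{ij}(y):=J_{x_i}^*T\bigl(k(\cdot,y)\bigr)J_{x_j}, \qquad \mu_i:=\mu(x_i,y).
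$$
By \eqref{eq:kernel-M} and \eqref{eq:slow}, $\sum_i|\Omega_i|\mu_i\leq C$, and
$|k(x,y)-k(x_i,y)|\leq Ctr\,\mu_i$ on $\Omega_i$.

Apply \eqref{eq:toeplitz} to $f=k(\cdot,y)$ when $i\neq j$, and to
$f=k(\cdot,y)-k(x_i,y)$ when $i=j$. Since $t\leq\sqrt m$, half of the Gaussian
exponent absorbs the polynomial factors in~\eqref{eq:slow}. We obtain
\begin{align*}
\|Q_{ij}(y)\|&\leq C\sqrt{\mu_i\mu_j}\;e^{-\gamma m\dist(x_i,x_j)^2/4}
\qquad(i\neq j),\\
\|Q_{ii}(y)-k(x_i,y)1\|&\leq C\mu_i\,t/\sqrt m .
\end{align*}
For the metric $\sqrt m\dist$, the points $x_i$ are $R$-separated, and
\eqref{eq:packing} applies by comparison of volumes. By the Schur test,
conditions (a) and (b) of Lemma~\ref{lm:fixed} hold with
$\eps=C(\eps(R)+Rt/\sqrt m)$.

Choose $R$ large, and then $m$ a large integer multiple of $d^2$, both choices
depending only on~$G$. Lemma~\ref{lm:fixed} then applies, and
$W:=\sum_iJ_{x_i}Y_i$ satisfies~\eqref{eq:goal}. The assumption
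$4\ka\preceq\la$ holds if $C_0$ is large. Finally, \eqref{eq:weyl} gives
$$
K\geq\frac{D_\la}{2D_{2m\om}}
\geq c\prod_{\al>0,\ \pair{\la}{\al}\neq0}\frac{\pair{\la}{\al^\vee}}{d^2}
\geq c\,\Theta_d(\la). \qedhere
$$
\end{proof}

\begin{corl}
\label{cr:anti}
For $N\geq1$, let $t(N)$ be the largest order of an anticoherent pure state of
spin $N/2$. There are absolute constants $c,C>0$ such that
$$
c\sqrt N\leq t(N)+1\leq2\sqrt{N+1}.
$$
If $N\geq C(t+1)^2$, there is an anticoherent subspace of order $t$ and
dimension at least $cN/(t+1)^2$.
\end{corl}

\begin{proof}
The existence claims are Prop.~\ref{pr:pure} for $SU(2)$, with $d=t+1$. The
upper bound is \eqref{eq:hamming}, since $\dim\sE_s=(\min(s,N)+1)^2$.
\end{proof}

\subsection{Arbitrary highest weights}

If some labels of $\la$ are small, the flag manifold has directions in which
there is no room for separate caps. We then give up purity and work in a
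coordinate chart, using only the other directions. A Gaussian weight will keep
the constraints away from the boundary of the chart.

\begin{lemma}
\label{lm:kernel}
For each integer $s\geq1$, there is a measurable function $k(\zeta,y)$ on
$\bC\times[-1,1]$, entire in $\zeta$ and real for real $\zeta$, such that
$$
h(\zeta)=\int_{-1}^1k(\zeta,y)h(y)\,dy
$$
whenever $h(\zeta)=p(\zeta)e^{-16s\zeta^2}$ with $p$ a polynomial of degree at
most~$s$. With an absolute constant $C$, it satisfies
$$
|k(\zeta,y)|\leq\frac{Cs\,e^{Cs|\Im\zeta|}}{(1+s|\Re\zeta-y|)^2}
\qquad\text{for } |\Re\zeta|,|\Im\zeta|\leq2 .
$$
\end{lemma}

\begin{proof}
Expanding $p$ in Legendre polynomials on $[-\frac14,\frac14]$, we get
$h(\zeta)=\int f_y(\zeta)h(y)\,dy$, where
$$
f_y(\zeta):=4e^{16s(y^2-\zeta^2)}\sum_{j=0}^s(j+\tfrac12)P_j(4\zeta)P_j(4y)
\quad\text{for } |y|\leq\tfrac14,
$$
and $f_y:=0$ otherwise. Since $|P_j(u)|\leq(1+2|u|)^j$ on $\bC$ and
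$|P_j|\leq1$ on $[-1,1]$, we have
$|f_y(\zeta)|\leq4\cdot9^s(1+8|\zeta|)^se^{-16s\Re(\zeta^2)}$. It follows that
$$
\int_{|x|>1}|f_y(x)|\,dx\leq e^{-s}, \qquad
|\widehat{f_y}(\xi)|\leq C^se^{-3|\xi|}.
$$
The first bound uses $9(1+2u)e^{-u^2}\leq e^{-u}$ for $u\geq4$. The second
comes from shifting the contour to $|\Im\zeta|=3$.

Fix a real even $\chi$ whose Fourier transform is smooth, takes values in
$[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$\chi_\tau(\zeta):=\tau\chi(\tau\zeta)$. By the Paley--Wiener estimate,
$|\chi_\tau(\zeta)|\leq C\tau e^{2\tau|\Im\zeta|}(1+\tau|\zeta|)^{-2}$. Take
$\tau$ to be a large absolute multiple of~$s$. The bound on $\widehat{f_y}$
then gives $|f_y-\chi_\tau*f_y|\leq e^{-s}$ on the strip $|\Im\zeta|\leq2$.
Define
$$
(\mathcal Rf)(\zeta):=f(\zeta)-\int_{-1}^1\chi_\tau(\zeta-x)f(x)\,dx, \qquad
k(\zeta,y):=\chi_\tau(\zeta-y)+(\mathcal Rf_y)(\zeta).
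$$
Since $\int(\mathcal Rf_y)h(y)\,dy=\mathcal Rh$, this kernel reproduces~$h$.
Our two tail bounds show that
$|\mathcal Rf_y(\zeta)|\leq Cse^{-s}e^{2\tau|\Im\zeta|}$ on the strip. The
claimed estimate follows, because $|\Re\zeta-y|\leq3$.
\end{proof}

\begin{prop}
\label{pr:lower}
For all $\la$ and $d$, we have $K(\la,d)\geq c\,\Theta_d(\la)$.
\end{prop}

\begin{proof}
Number the simple roots so that $\la_1\geq\dots\geq\la_l$. For a positive root
$\al$, let $j(\al)$ be the least index of a simple root occurring in it, and
put $\ell_\al:=\la_{j(\al)}$. Then
$\ell_\al\leq\pair{\la}{\al^\vee}\leq C\ell_\al$. Only finitely many numberings
and sets of roots can occur below, so all constants will depend only on~$G$.

\emph{Step 1: coherent vectors in a chart.} For $z=(z_\al)_{\al>0}$, let
$$
u(z):=u_1\cdots u_l, \qquad u_j:=\exp\sum_{j(\al)=j}z_\al E_{-\al},
$$
where the $E_{-\al}$ are root vectors. Let $\ket z_\la$ be the normalization of
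$u(z)v_\la$. Put $\rho_j:=\om_1+\dots+\om_j$. The factors
$u_{j+1},\dots,u_l$ fix $v_{\rho_j}$. The line through $u(z)v_{\rho_j}$
therefore depends only on the $z_\al$ with $j(\al)\leq j$, and it is an
immersion in these variables at~$0$. So, on a small cube
$|\Re z_\al|,|\Im z_\al|\leq\delta$, there is $\gamma>0$ with
$$
|\scal zw_{\rho_j}|\leq
\exp\Bigl(-\gamma\sum_{j(\al)\leq j}|z_\al-w_\al|^2\Bigr).
$$
Now $\la=\sum_j(\la_j-\la_{j+1})\rho_j$, with $\la_{l+1}=0$. By
\eqref{eq:cartan},
\begin{equation}
\label{eq:overlap}
|\scal zw_\la|\leq e^{-\gamma\|z-w\|_\la^2}, \qquad
\|z\|_\la^2:=\sum_\al\ell_\al|z_\al|^2 .
\end{equation}

The polynomial $F(\bar z,w):=\scal{u(z)v_\rho}{u(w)v_\rho}$ equals $1$ at the
origin. Shrinking $\delta$, we may assume that $|F-1|\leq\frac12$ for $z,w$ in
the cube. We claim that, for $a\in\sE_{d-1}$,
\begin{equation}
\label{eq:poly}
\bra za\ket w=\scal zw\,\frac{p_a(\bar z,w)}{F(\bar z,w)^d},
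\end{equation}
where $p_a$ is a polynomial of degree at most $s:=C_1d$, for a fixed
integer~$C_1$. Indeed, $\scal{v_\la}{gv_\la}=\prod_jf_j(g)^{\la_j}$, with
$f_j(g):=\scal{v_{\om_j}}{gv_{\om_j}}$, and $F=\prod_jf_j(u(z)^*u(w))$.
Inserting fewer than $d$ generators between $u(z)^*$ and $u(w)$ amounts to
differentiating the first product fewer than $d$ times. By the Leibniz rule,
$p_a$ is a combination of products of $ld$ matrix coefficients
$\scal{u(z)v_{\om_j}}{b\,u(w)v_{\om_j}}$ with $b\in\End V_{\om_j}$. Each of
these has bounded degree, which proves the claim.

\emph{Step 2: a reproducing kernel.} Let
$\Psi:=\{\al>0:\ell_\al\geq C_2d^2\}$, where $C_2\geq1$ will be chosen later.
If $\Psi$ is empty, $\Theta_d(\la)$ is bounded and there is nothing to prove.
Otherwise set $z_\al=0$ for $\al\notin\Psi$. Let $M$ be the remaining cube in
$\bC^\Psi=\bR^{2|\Psi|}$, with Lebesgue measure. For $z,w\in M$, put
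$$
\zeta(z,w):=\Bigl(\frac{w+\bar z}2,\frac{w-\bar z}{2i}\Bigr)\in\bC^{2|\Psi|}.
$$
Its coordinates have real and imaginary parts at most $\delta$ in modulus.
Moreover, $\zeta(z,z)$ is the real point $z$, and $|\zeta(z,w)-z|\leq|z-w|$.
Regard $p_a$ as a polynomial in $\zeta$, and let
$$
\phi(\zeta):=\exp\Bigl(-16s\,\delta^{-2}\sum_\nu\zeta_\nu^2\Bigr), \qquad
h_a:=p_a\phi .
$$
Rescale the kernel of Lemma~\ref{lm:kernel} and take its product over the
coordinates. This gives a kernel $k$ with
$h_a(\zeta)=\int_Mk(\zeta,y)h_a(y)\,dy$. Put
$\mu(x,y):=\prod_\nu s(1+s|x_\nu-y_\nu|)^{-2}$. Then $\int\mu(x,y)\,dx\leq C$
and $\mu(x,y)\leq e^{Cd|x-x'|}\mu(x',y)$. For $x,y,z,w\in M$, we therefore have
\begin{equation}
\label{eq:kernel-chart}
|k(\zeta(z,w),y)|\leq Ce^{Cd|z-w|}\sqrt{\mu(z,y)\mu(w,y)}, \qquad
|\nabla_xk(x,y)|\leq Cd\,\mu(x,y),
\end{equation}
the second bound coming from Cauchy's estimate.

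Let $H(z,w):=F(\bar z,w)^d\phi(\zeta(z,w))$, which is positive on the diagonal,
and let
$$
\Gamma(z,w):=\sqrt{H(z,z)H(w,w)}\big/H(z,w).
$$
Since $\log|H|$ is $Cd$-Lipschitz, $|\Gamma(z,w)|\leq e^{Cd|z-w|}$. Also
$\Gamma(z,z)=1$. For the vectors $\psi_z:=H(z,z)^{1/2}\ket z_\la$, equation
\eqref{eq:poly} becomes
\begin{equation}
\label{eq:weighted}
\scal{\psi_z}{a\psi_w}=\scal zw\,\Gamma(z,w)\,h_a(\zeta(z,w)).
\end{equation}

\emph{Step 3: gluing.} Let $R\geq1$. Divide $M$ into equal cubes $\Omega_i$ of
side $r\leq1/d$, with centres $x_i$. Assume that $r\sqrt{\ell_\al}\geq2R$ for
all $\al\in\Psi$. In the cube of side $r/2$ centred at $x_i$, place a grid with
spacing $R/\sqrt{\ell_\al}$ in the two real directions of~$z_\al$. We can do
this so that every grid has the same number of points,
$$
K\geq\prod_{\al\in\Psi}\frac{r^2\ell_\al}{4R^2}.
$$
The union of the grids is $R$-separated for $\|\cdot\|_\la$. Number the points
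of each grid from $1$ to $K$. Let $J_i\colon\bC^K\to V_\la$ have as columns the
vectors $\psi_z$, with $z$ in the $i$th grid. For $z$ in the $i$th grid and $w$
in the $j$th, put
$$
Q_{ij}(y)_{zw}:=\scal zw\,\Gamma(z,w)\,k(\zeta(z,w),y), \qquad
\mu_i:=\mu(x_i,y).
$$
Interchanging $z$ and $w$ conjugates each factor, so $Q_{ij}=Q_{ji}^*$. By
\eqref{eq:weighted}, $\int Q_{ij}(y)h_a(y)\,dy=J_i^*aJ_j$.

As $rd\leq1$, we have $\sum_i|\Omega_i|\mu_i\leq C$, and
$|k(x,y)-k(x_i,y)|\leq Crd\,\mu_i$ on $\Omega_i$. In particular, the diagonal
entries of $Q_{ii}(y)$ differ from $k(x_i,y)$ by at most $Crd\,\mu_i$. For the
other entries, note that $d|z-w|\leq\|z-w\|_\la$. So \eqref{eq:overlap} and
\eqref{eq:kernel-chart} give
$$
|Q_{ij}(y)_{zw}|\leq C\sqrt{\mu_i\mu_j}\;e^{-\gamma\|z-w\|_\la^2/2}.
$$
By \eqref{eq:packing} and the Schur test, conditions (a) and (b) of
Lemma~\ref{lm:fixed} hold with $\eps=C(\eps(R)+rd)$. Here $C$ does not depend
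on $R$, $r$ or~$C_2$.

Choose $R$ large. Then take $r=2\delta/(n_0d)$, with $n_0$ a large integer, so
that Lemma~\ref{lm:fixed} applies. Finally take $C_2\geq(Rn_0/\delta)^2$, which
ensures that $r\sqrt{\ell_\al}\geq2R$ on~$\Psi$. The operator
$W:=\sum_iJ_iY_i$ then satisfies
$$
W^*aW=\Bigl(\int_Mh_a\Bigr)1 \qquad\text{for all } a\in\sE_{d-1}.
$$
For $a=1$ the integrand is $H(z,z)>0$. So $W$ is a nonzero multiple of an
isometry, and its range is a code of distance~$d$. Its dimension is
$K\geq c\prod_{\al\in\Psi}\ell_\al/d^2\geq c\,\Theta_d(\la)$.
\end{proof}

\subsection{Matching bounds}

\begin{prop}
\label{pr:main}
Let $G$ be a compact, connected, simply connected semisimple Lie group. There
are constants $c,C>0$, depending only on $G$, such that the following hold for
every dominant weight $\la$ and every $d\geq1$.
\begin{enumerate}
\item[\textup{(i)}] The largest dimension of a code of distance $d$ in $V_\la$
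satisfies
$$
c\prod_{\al>0}\Bigl(1+\frac{\pair{\la}{\al^\vee}}{d^2}\Bigr)\leq K(\la,d)
\leq C\prod_{\al>0}\Bigl(1+\frac{\pair{\la}{\al^\vee}}{d^2}\Bigr).
$$
\item[\textup{(ii)}] If every nonzero label of $\la$ is at least $Cd^2$, the
lower bound is achieved by a pure code.
\item[\textup{(iii)}] $K(\la,d)=1$ if $|\la|\leq cd^2$, and $K(\la,d)\geq2$ if
$|\la|\geq Cd^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The lower bound in (i) is Prop.~\ref{pr:lower}, and (ii) is
Prop.~\ref{pr:pure}.

For the upper bound, let $m=\lfloor c_0d^2\rfloor$, and let $\ka$ have labels
$\ka_j=\min(m,\lfloor\la_j/2\rfloor)$. Then $2\ka\preceq\la$ and
$\pair{\ka}{\rho}\leq m|\rho|^2$. If $c_0$ is small, Lemma~\ref{lm:freq} shows
that Prop.~\ref{pr:upper} applies. Hence
$$
K(\la,d)\leq C\,\frac{D_\la}{D_\ka}
=C\prod_{\al>0}\frac{\pair{\la+\rho}{\al^\vee}}{\pair{\ka+\rho}{\al^\vee}} .
$$
If $\ka_j=\lfloor\la_j/2\rfloor$ for every simple root occurring in $\al$, the
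factor belonging to $\al$ is at most~$2$. Otherwise its denominator is at least
$m+1>c_0d^2$, and the factor is at most $1+\pair{\la}{\al^\vee}/(c_0d^2)$. This
proves~(i).

If $K(\la,d)\geq2$, then Lemma~\ref{lm:freq} and Prop.~\ref{pr:distance} give
$cd^2\leq\Lambda_d\leq8|\la|\,|\rho|$. Conversely,
$\Theta_d(\la)\geq c|\la|/d^2$, so (i) gives $K(\la,d)\geq2$ once $|\la|/d^2$
is large enough. This proves~(iii).
\end{proof}

\begin{remk}
Fix $\la\neq0$ and consider the fuzzy flag manifolds $\End V_{N\la}$, which
approximate $M_\la$ as $N\to\infty$. Their optimal codes have dimension of
order $(1+N/d^2)^{n_\la}$, uniformly in $N$ and~$d$. Thus allowing impure codes
gains only a constant factor when $d\leq c\sqrt N$, and no information can be
protected exactly when $d\geq C\sqrt N$, with $C$ now depending also on~$\la$.
The codes of Props.~\ref{pr:pure} and~\ref{pr:lower} come from a fixed point
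theorem and are not explicit. The best constants are not determined here, even
for the sphere.
\end{remk}

\end{document}
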